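# A short proof that every α > 2 is the critical exponent of a binary word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Currie and Rampersad proved that every real number $\alpha>2$ is the critical exponent of an infinite binary word. We give a short, self-contained proof by a discrete intermediate value argument. The only facts about binary words that it needs are that the Thue–Morse word is overlap-free and uniformly recurrent, and we prove both. The argument works over any finite alphabet. It therefore also answers a question of Krieger and Shallit: if $\alpha$-powers are avoidable over $k$ letters, then some infinite word over $k$ letters has critical exponent $\alpha$.

## 1. Introduction

Infinite words are infinite to the right. The *exponent* of a nonempty finite word $f$ is $e(f)=|f|/p$, where $p$ is the least period of $f$. The *critical exponent* $E(x)$ of a nonempty finite or infinite word $x$ is the supremum of $e(f)$ over the nonempty finite factors $f$ of $x$.

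**Theorem 1** (Currie and Rampersad [3]). *For every real $\alpha>2$ there is an infinite binary word with critical exponent $\alpha$.*

### Previous results

Thue [11] constructed a binary word with critical exponent $2$. Krieger and Shallit [8] proved that every real $\alpha>1$ is a critical exponent over some finite alphabet, and that four letters suffice when $\alpha>2$. Over two letters, Shur [10] treated $\alpha>7/3$, and Currie, Rampersad and Shallit [5] obtained a dense set of values above $2$. Theorem 1 completed the binary case. Vaslet [12] then proved that every $\alpha\ge 7/4$ is the critical exponent of a ternary word.

The simplest earlier proof of Theorem 1 that I know is the original one, which is also the construction used in the recent work [2]. It composes operators of the form $w\mapsto\delta^j\mu^s(0^rw)$, where $\mu$ is the Thue–Morse morphism and $\delta$ deletes the first letter. It requires:

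- a quoted theorem that pulls repetitions back through $\mu$ while controlling their periods and lengths (implicit in [7], and sharpening [1, 10]);
- a lemma on periodic factors of $\mu^s(01)$;
- a lemma locating the $\alpha$-powers in certain words $0^rv$;
- a three-part lemma on the effect of the operators;
- an approximation of $\alpha$ by dyadic numbers compatible with the positions of $00$ in $\mu^s(0)$.

### What is new

Our proof uses none of these ingredients. It never identifies a repetition of large exponent or computes its period.

An infinite word $\mathbf t$ is *uniformly recurrent* if, for each prefix $z$ of $\mathbf t$, there is an integer $R$ such that every factor of $\mathbf t$ of length $R$ contains $z$. We prove the following.

**Theorem 2.** *Let $\mathbf t$ be uniformly recurrent, and let $\alpha>E(\mathbf t)$ be real. Then some infinite word over the alphabet of $\mathbf t$ has critical exponent $\alpha$.*

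The idea is to put a high power in front of $\mathbf t$ without creating any new short factors, and then to erase it from the left, a few letters at a time. The critical exponent falls to $E(\mathbf t)$. It falls in small steps, because all new repetitions are long. So we can stop just below $\alpha$. Repeating this farther and farther to the right gives $\alpha$ exactly.

Section 2 proves Theorem 2, and Section 3 applies it to the Thue–Morse word. These two sections are a complete proof of Theorem 1 and rely on no outside result.

Section 4 answers the question of Krieger and Shallit for all alphabets. That question is stated as open at the end of [3], and to my knowledge it had remained open for $k\ge4$.

Some of the ideas are inherited. Approaching $\alpha$ from below by a sequence of repetitions is the plan of [3, 8]. Trimming an integer power from the left appears in [3, 5]. Approximating a recurrent word by a periodic one is a standard device in symbolic dynamics.

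## 2. Proof of Theorem 2

If $g$ is a nonempty suffix of $f$, then the least period of $g$ is at most that of $f$. Hence

$$
e(g)\ \ge\ e(f)\,\frac{|g|}{|f|}. \tag{1}
$$

**Lemma 3.** *Let $\mathbf t$ be uniformly recurrent, let $z$ be a nonempty prefix of $\mathbf t$, and let $a,b$ be real numbers with $E(\mathbf t)\le a<b$. Then there is a finite word $v$ such that $v\mathbf t$ begins with $z$ and $a<E(v\mathbf t)\le b$.*

*Proof.* Choose $R$ such that every factor of $\mathbf t$ of length $R$ contains $z$. Then choose an integer $N>R$ with $b(1-R/N)>a$.

Let $h$ be the prefix of $\mathbf t$ of length $N$. Since $h$ occurs infinitely often, $\mathbf t$ has a prefix $ch$ with $|c|\ge N$. Fix an integer $r>b$. Both $c$ and $\mathbf t$ begin with $h$, so in $c^r\mathbf t$ each of the $r$ copies of $c$ is followed by $h$. As $ch$ is a factor of $\mathbf t$, it follows that

$$
\text{every factor of } c^r\mathbf t \text{ of length at most } N \text{ is a factor of } \mathbf t. \tag{2}
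$$

List in order the suffixes of $c^r\mathbf t$ that begin with $z$, starting with $\mathbf y_0=c^r\mathbf t$ and stopping at $\mathbf y_m=\mathbf t$. Each has the form $v\mathbf t$. By (2) and the choice of $R$, each is obtained from the previous one by deleting at most $R$ letters. Since $E(\mathbf y_0)\ge r>b>E(\mathbf y_m)$, there is an $i$ with

$$
E(\mathbf y_i)>b\ge E(\mathbf y_{i+1}).
$$

Take a factor $f$ of $\mathbf y_i$ with $e(f)>b$. It is not a factor of $\mathbf t$, so $|f|>N$ by (2). The word $\mathbf y_{i+1}$ contains a suffix of $f$ of length at least $|f|-R$. By (1),

$$
E(\mathbf y_{i+1})>b\,(1-R/N)>a .
$$

Thus $\mathbf y_{i+1}$ is the required word $v\mathbf t$. ∎

*Proof of Theorem 2.* Call a nonempty finite word *good* if it is a prefix of some word $u\mathbf t$ with $u$ finite and $E(u\mathbf t)<\alpha$. The first letter of $\mathbf t$ is good. It suffices to prove the following.

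> **Claim.** If $w$ is good and $a<\alpha$, then $w$ is a proper prefix of a good word $w'$ with $E(w')>a$.

Indeed, the claim gives good words $w_1,w_2,\dots$, each a proper prefix of the next, with $\alpha-1/n<E(w_n)<\alpha$. Their limit has critical exponent $\sup_n E(w_n)=\alpha$.

To prove the claim, we may assume $a\ge E(\mathbf t)$. Fix $b$ with $a<b<\alpha$. Choose $u$ such that $w$ is a prefix of $u\mathbf t$ and $E(u\mathbf t)<\alpha$. Choose a nonempty prefix $z$ of $\mathbf t$ so long that $w$ is a prefix of $uz$ and

$$
b\,\bigl(1+|u|/|z|\bigr)<\alpha .
$$

Take $v$ from Lemma 3, so that $uv\mathbf t$ begins with $uz$. An occurrence of a factor $f$ in $uv\mathbf t$ is of one of three kinds.

- It lies in the prefix $uz$. Then $e(f)\le E(u\mathbf t)$.
- It lies in the suffix $v\mathbf t$. Then $e(f)\le b$.
- It starts in $u$ and ends beyond $uz$. Then $f$ consists of at most $|u|$ letters followed by a prefix $g$ of $v\mathbf t$ with $|g|>|z|$. By (1), $e(f)\le e(g)\,|f|/|g|\le b\,(1+|u|/|z|)$.

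All three bounds are less than $\alpha$ and independent of $f$. Therefore

$$
a<E(v\mathbf t)\le E(uv\mathbf t)<\alpha ,
$$

and any sufficiently long prefix of $uv\mathbf t$ serves as $w'$. ∎

## 3. Proof of Theorem 1

Let $\mathbf t=t_0t_1t_2\cdots$ be the Thue–Morse word, where $t_n$ is the parity of the number of ones in the binary expansion of $n$. Thus $t_{2n}=t_n$ and $t_{2n+1}=1-t_n$. By Theorem 2, it is enough to know that $\mathbf t$ is uniformly recurrent and that $E(\mathbf t)\le2$. Both facts are classical, the second being Thue's theorem [11]. We include the standard proofs for completeness.

*Uniform recurrence.* Let $B$ be the prefix of $\mathbf t$ of length $2^m$, and let $\overline B$ be its complement. For $0\le j<2^m$ we have $t_{2^mn+j}\equiv t_n+t_j \pmod 2$. Since $t_{2n}\ne t_{2n+1}$, the word $\mathbf t$ is a concatenation of blocks $B\overline B$ and $\overline BB$. So every factor of length $2^{m+2}$ contains $B$.

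*The bound $E(\mathbf t)\le 2$.* If this fails, some factor $t_k\cdots t_{k+2p}$ has period $p\ge1$. Choose one with $p$ least.

Suppose $p$ is even. The word $t_kt_{k+2}\cdots t_{k+2p}$ has length $p+1$ and period $p/2$. Either it or its complement equals $t_n\cdots t_{n+p}$, where $n=\lfloor k/2\rfloor$. This contradicts the minimality of $p$.

Suppose $p$ is odd. For $k\le i<k+p$, the pairs $t_it_{i+1}$ and $t_{i+p}t_{i+p+1}$ are equal. One of them starts at an even position, so $t_i\ne t_{i+1}$. Thus $t_k\cdots t_{k+p}$ alternates. As $p$ is odd, this gives $t_k\ne t_{k+p}$, a contradiction. ∎

## 4. All finite alphabets

This section is not needed for Theorem 1. For $k\ge2$, the *repetition threshold* $\mathrm{RT}(k)$ is the infimum of the critical exponents of infinite words over $k$ letters.

**Corollary 4.** *A real number $\alpha$ is the critical exponent of an infinite word over $k$ letters if and only if $\alpha\ge \mathrm{RT}(k)$. In particular, such a word exists whenever $\alpha$-powers are avoidable over $k$ letters.*

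*Proof.* Necessity holds by definition. For sufficiency, by Theorem 2 it is enough to find a uniformly recurrent word over $k$ letters with critical exponent $\mathrm{RT}(k)$. We use the usual minimal-subshift argument (see [6]).

Give the set of infinite words over $k$ letters its compact product topology. For each $\beta>\mathrm{RT}(k)$, the set $\{\mathbf x:E(\mathbf x)\le\beta\}$ is nonempty, closed, and mapped into itself by the shift. These sets are nested, so their intersection has the same three properties. By compactness and Zorn's lemma, the intersection contains a minimal set $X$ with these properties. Any $\mathbf t\in X$ satisfies $E(\mathbf t)=\mathrm{RT}(k)$.

Suppose a prefix $z$ of $\mathbf t$ were missing from arbitrarily long factors of $\mathbf t$. Then some limit of shifts of $\mathbf t$ would avoid $z$. The words of $X$ that avoid $z$ would form a nonempty, closed, shift-invariant subset of $X$ not containing $\mathbf t$, contrary to minimality. Hence $\mathbf t$ is uniformly recurrent. ∎

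This proof does not use the value of $\mathrm{RT}(k)$. By Dejean's conjecture, whose proof was completed in [4, 9], we have $\mathrm{RT}(3)=7/4$, $\mathrm{RT}(4)=7/5$, and $\mathrm{RT}(k)=k/(k-1)$ for all other $k\ge2$. The case $k=3$ of Corollary 4 therefore recovers Vaslet's theorem [12].
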